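\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\tc}{\mathbf{TC}}
\newcommand{\zcl}{\mathrm{zcl}}
\newcommand{\MO}{MO\langle q\rangle}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\proofend\par}

\title{Topological Robotics: Sequential Motion Planning in Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the problem of steering a line through the origin of $\R^{n+1}$ so that it visits $s$ prescribed positions in a given order. The least number of continuous rules needed for this task, minus one, is the sequential topological complexity $\tc_s(\RP^n)$.

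Farber, Tabachnikov and Yuzvinsky \cite{FTY} treated the case $s=2$. They identified $\tc_2(\RP^n)$ with the genus of a double covering of $\RP^n\times\RP^n$. They deduced that it equals $n$ for $n=1,3,7$, and the immersion dimension of $\RP^n$ otherwise. We extend their identification to all $s$ and $n$, which proves a conjecture of Gonz\'alez, Guti\'errez and Lara \cite[Conjecture 3.1]{GGL}.

For large $s$ we go further and compute. Let $q$ be the largest power of two dividing $n+1$. Cohomology gives $\tc_s(\RP^n)\geq sn-q+1$ for large $s$. We show that this bound is attained exactly when the sphere $S^{s(n+1)-q-1}$ has $q-1$ independent vector fields, and that $\tc_s(\RP^n)\leq sn-\lfloor 7q/8\rfloor$ in any case. This determines $\tc_s(\RP^n)$ for all large $s$ unless $n\equiv31\pmod{32}$; see the table in section \ref{mres}. For example, if $s\geq6$ then
$$\tc_s(\RP^{15})=\begin{cases}15s-15,& s\equiv1\pmod 8,\\ 15s-14&\text{otherwise.}\end{cases}$$
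Thus the sequence $\tc_s(X)$ need not be eventually linear. This disproves the part of the rationality conjecture of Farber and Oprea \cite{FO} that was left open by the example in \cite{FKS}.

We also find all pairs $(n,s)$ for which $\tc_s(\RP^n)$ has the least possible value $(s-1)n$, answering a question in \cite[Remark 3.6]{GGL}. For $n=2^e-1$ and $s\geq e+2$ we identify $\tc_s(\RP^n)$ with a stable invariant of a stunted projective space. Its evaluation contains the strong Kervaire invariant problem.

For the other $n\equiv31\pmod{32}$ we prove only that the same invariant is a lower bound for large $s$. Our estimates then leave a gap of at most $q/8-1$. We obtain no new immersions.

\section{The sequential motion planning problem}

This section collects definitions and earlier results. Homology and cohomology have coefficients $\Z_2$ unless others are shown.

The {\it genus} of a fibration is the least $k$ such that the base is covered by $k+1$ open sets admitting sections. By Schwarz \cite{Sch} it is also the least $k$ for which the fiberwise join of $k+1$ copies has a section. Following Rudyak \cite{Ru}, for $s\geq2$ we let $\tc_s(X)$ be the genus of the map $X^{[0,1]}\to X^s$ which evaluates a path at $s$ equally spaced moments. So $\tc_2$ is one less than the number $\tc$ of \cite{FTY}. One has
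$$\zcl_s(X)\leq\tc_s(X)\leq s\dim X,$$
where $\zcl_s(X)$ is the cup-length of the kernel of $H^*(X^s)\to H^*(X)$.

The numbers $\zcl_s(\RP^n)$ were studied in \cite{GGL,CGG} and found in all cases by Davis \cite{D1}. He also obtained stronger lower bounds from Brown--Peterson cohomology \cite{D2}. For large $s$ it is known that $\tc_s(\RP^n)=sn$ if $n$ is even \cite{GGL}, and that $\tc_s(\RP^n)=sn-1$ if $n\equiv1\pmod4$ \cite{CCGHV}. A theorem of Lupton and Scherer on H-spaces \cite{LS} gives
\begin{equation}\label{hopf}
\tc_s(\RP^n)=(s-1)n\qquad\text{for } n=1,3,7.
\end{equation}

The conjecture of \cite{FO} says that, for a finite complex $X$, the series $\sum_s\tc_{s+1}(X)x^s$ has the form $P(x)/(1-x)^2$ with $P$ a polynomial, and that $P(1)={\rm cat}(X)$. The example of \cite{FKS} violates the second assertion but satisfies the first. The first assertion means that $\tc_s(X)$ is eventually linear in $s$.

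\section{Sequential motion planning in $\RP^n$: the initial discussion}

Throughout the paper
$$n+1=q\mu,\qquad q=2^e,\qquad \mu\text{ is odd},\qquad K=s-1,\qquad M=(\RP^n)^s.$$
Let $C=\{\pm1\}$, a subgroup of the circle group $\T$, act diagonally on $(S^n)^s$. Let $G=\{\pm1\}^K$ act on the first $K$ factors. Denote by $g_s(n)$ the genus of the $G$-covering $(S^n)^s/C\to M$, and by $f:M\to BG=(\RP^\infty)^K$ its classifying map. Then $g_s(n)\leq k$ if and only if $f$ deforms into the skeleton $BG^{(k)}$ of the product cell structure.

Let $x_1,\dots,x_s$ be the generators of $H^1(M)$, and put $t=x_s$ and $y_i=x_i+t$. Then $M\subset(\RP^\infty)^s\simeq BC\times BG$, where $H^*(BC)=\Z_2[t]$ and $H^*(BG)=\Z_2[y_1,\dots,y_K]$. The following facts are known \cite{GGL,CGG}.

\begin{lemma}\label{coh}
If $\langle t^ay_1^{b_1}\cdots y_K^{b_K},[M]\rangle\neq0$ then $q\mid a+1$. The number $\zcl_s(\RP^n)$ is the top degree in which $f^*\neq0$, so it is at most $g_s(n)$. Moreover
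$$Kn\leq\zcl_s(\RP^n)\leq sn-q+1.$$
The left inequality is strict if $\mu>1$, and the right one is an equality if $s\geq\mu$.
\end{lemma}

\begin{proof}
For a monomial of degree $sn$ the pairing equals $\prod\binom{b_i}{n}$. If it is odd then $q$ divides each $b_i+1$, hence also $a+1$. The $y_i$ generate the ideal of zero-divisors. For the remaining claims take each $b_i$ equal to $n$ or $n+q$, using $n+q$ at most $\mu-1$ times.
\end{proof}

The next lemma is a standard connectivity argument; compare \cite{FGLO}.

\begin{lemma}\label{join}
For $n\geq2$ one has $g_s(n)\leq\tc_s(\RP^n)\leq\max\{g_s(n),Kn+1\}$.
\end{lemma}

\begin{proof}
Lifting paths to $S^n$ maps the path fibration to the covering, which gives the first inequality. On fibers this map is the projection $F=G\times(\Omega S^n)^K\to G$, which is $(n-1)$-connected. By the K\"unneth formula the map of joins $F^{*(k+1)}\to G^{*(k+1)}$ is $(n+k-1)$-connected for $k\geq2$. Hence sections over $M$ lift once $sn\leq n+k-1$.
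\end{proof}

We now pass to stable homotopy. A {\it $\Gamma$-spectrum} means a local system of spectra over $B\Gamma$. The Postnikov truncations $\tau_{\geq r}X\to X\to\tau_{<r}X$ are taken fiberwise, and $X$ is {\it $r$-connective} if $\tau_{<r}X=0$. We write $S$ for the sphere spectrum and $H$ for $H\Z_2$. For a $G$-spectrum $X$, let $X_{/k}$ be the quotient of $X_{hG}$ by its part over $BG^{(k)}$.

For a virtual representation $A$ put $S_A=S^{A-\dim A}$. Let $\xi$ be the sign representation of $C$; we regard $2\xi$ also as the standard representation of $\T$. Let $\lambda=\lambda_1+\dots+\lambda_K$ be the sum of the sign representations of the factors of $G$. Define $G$-spectra
$$W_{c,m}=(S_A)_{hC},\qquad Z_{c,m}=\Sigma(S_A)_{h\T},\qquad\text{where } A=-c\xi-m\,\xi\otimes\lambda,$$
the second for even $c$ and $m$. They are $0$-connective and $1$-connective respectively, and there is a transfer $Z_{c,m}\to W_{c,m}$.

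We omit the index $m$ when it is $0$. Thus $W_c$ is a stunted projective space with bottom cell in dimension $0$, and the underlying spectrum of $W_{c,m}$ is $W_{c+Km}$. Let $p_a$ generate $H_a(W_c)\cong H_a(\RP^\infty)$. The transfer identifies $H_*(Z_c)$ with the span of the $p_a$ with $a$ odd.

Put $W=W_{n+1,n+1}$. Then $W_{hG}$ is the Thom spectrum of a bundle over $BC\times BG$ which restricts to the stable normal bundle $\nu$ of $M$. So $M$ has a Pontryagin--Thom class $[M]\in\pi_{sn}(W_{hG})$. The next lemma is an instance of the theory of stable Euler classes, see \cite{KW}.

\begin{lemma}\label{stable}
Let $1\leq r\leq n$ and $k=sn-r$. If $g_s(n)\leq k$ then $[M]$ maps to zero in $\pi_{sn}((\tau_{<r}W)_{hG})$. For $s\geq3$ the converse holds. Moreover, for $s\geq3$ every null-homotopy of $[M]$ in $(\tau_{<r}W)_{/k}$ is induced by a deformation of $f$ into $BG^{(k)}$.
\end{lemma}

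\begin{proof}
Deformations of $f$ into $BG^{(k)}$ correspond to sections of the associated bundle $M_k\to M$. Its fiber $E=EG^{(k)}$ is $(k-1)$-connected. By a {\it stable section} we mean a section of the bundle whose fiber is the homotopy fiber of $\Omega^\infty\Sigma^\infty E_+\to\Omega^\infty S$ over $1$. By Freudenthal's theorem every stable section comes from a section if $sn\leq2k-1$, and this holds for $s\geq3$.

By Atiyah duality, a stable section is the same as a lift of $S^{sn}\to M^\nu$ to $M_k^\nu$. This is a null-homotopy in the cofiber $M^\nu/M_k^\nu$. Both maps
$$M^\nu/M_k^\nu\to W_{/k}\to(\tau_{<r}W)_{/k}$$
are bijective on $\pi_{sn}$ and onto on $\pi_{sn+1}$. For the first, note that $M\to BC\times BG$ is $n$-connected and the cofiber of $E_+\to S^0$ is $(k+1)$-connective. For the second, $(\tau_{\geq r}W)_{/k}$ is $(sn+1)$-connective. Finally, the part of $(\tau_{<r}W)_{hG}$ over $BG^{(k)}$ has no homotopy above degree $k+r-1$. Hence $\pi_{sn}((\tau_{<r}W)_{hG})$ injects into $\pi_{sn}((\tau_{<r}W)_{/k})$.
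\end{proof}

\section{Stunted projective spaces and the Tate construction}

Let $\phi(m)$ be the number of integers $0<j\leq m$ with $j\equiv0,1,2,4\pmod8$. Adams \cite{A} showed that $\widetilde{KO}(\RP^m)=\tilde J(\RP^m)$ is cyclic of order $2^{\phi(m)}$, generated by $\xi-1$. He also showed that $S^{N-1}$ has $m$ independent vector fields if and only if $2^{\phi(m)}\mid N$. Note that $2^{\phi(q-1)}$ equals $q$ for $q\leq8$, and equals $2^{q/2-1}$ for $q\geq8$.

\begin{definition}
The depth $d_q(c)$ is the largest $r$ such that $p_{q-1}$ lies in the image of $H_{q-1}(\tau_{\geq r}W_c)\to H_{q-1}(W_c)$.
\end{definition}

Clearly $0\leq d_q(c)\leq q-1$. The condition says that $p_{q-1}$ dies in $\tau_{<r}W_c$. It therefore involves only the $(q-1)$-skeleton of $W_c$, and depends only on $c$ modulo $2^{\phi(q-1)}$.

\begin{lemma}\label{fields}
$d_q(c)=q-1$ if and only if $c\equiv q\pmod{2^{\phi(q-1)}}$.
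\end{lemma}

\begin{proof}
By the Hurewicz theorem, $d_q(c)=q-1$ means that $p_{q-1}$ is spherical. Dually, the Thom spectrum of $(c-q)\xi$ over $\RP^{q-1}$ maps to a sphere with odd degree on the bottom cell. By the mod $k$ Dold theorem \cite{A} this happens exactly when an odd multiple of $(c-q)(\xi-1)$ vanishes in $\tilde J(\RP^{q-1})$.
\end{proof}

For $\Gamma=C$ or $\T$ there is a fiber sequence $P_\Gamma X\to X^{h\Gamma}\to X^{t\Gamma}$, whose second map is a transformation of lax symmetric monoidal functors \cite[Chapter I]{NS}. Here
$$P_\Gamma X=\Sigma^{\dim\Gamma}X_{h\Gamma}={\rm colim}_E\,(E_+\wedge X)^{h\Gamma},$$
with $E$ running over the finite free $\Gamma$-complexes. The products $E\times E'$ give symmetric pairings $P_\Gamma X\wedge P_\Gamma X'\to P_\Gamma(X\wedge X')$. These are preserved by the map to $X^{h\Gamma}$, and by the restriction $P_\T\to P_C$, which is the transfer.

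For a $G$-spectrum $X$, let $\Phi X$ be the result of applying the Tate construction to the $K$ factors of $G$ in turn. The functor $\Phi$ is exact and lax symmetric monoidal. There are natural maps
$$X^{hG}\to\Phi X\stackrel{\partial}{\longrightarrow}\Sigma^KX_{hG}.$$
By induction on $K$, it kills spectra induced from subgroups of index two. Hence it turns the Euler map $X\to S^V\wedge X$ into an equivalence whenever $V^G=0$.

The next lemma reduces our problem to homology. Its use of smash powers is modelled on Jones's estimate for root invariants \cite{Jo}.

\begin{lemma}\label{tate}
Let $1\leq r\leq2^{K-1}$. Then there is a ring map $H\to\Phi(\tau_{<r}S)$. Consequently, if a $G$-spectrum $X$ has homotopy only in degrees $0,\dots,r-1$, the Hurewicz map $\pi_*(\Phi X)\to H_*(\Phi X)$ has a natural left inverse $\rho$.
\end{lemma}

\begin{proof}
The Hopf map $S^3\to\CP^1$ commutes with complex conjugation and has degree $2$ on the fixed circles. View conjugation as the action of the first factor of $G$, and smash together $2^{K-1}$ copies of the map, indexed by the cosets of that factor. We obtain a $G$-map $S^{V'}\to S^V$ of degree $2$ on the fixed circles, with $\dim V'-\dim V=2^{K-1}$.

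Its composite with $S^V\to S^V\wedge\tau_{<r}S$ is null as a map of $G$-spectra, because the target has no homotopy in degrees $\geq\dim V'$. Since $\Phi$ inverts the inclusions of the fixed circles, $2=0$ in $\pi_0\Phi(\tau_{<r}S)$. By the Hopkins--Mahowald theorem (see \cite{MNN}), a commutative ring spectrum with $2=0$ receives a ring map from $H$. Finally, $X$ is naturally a $\tau_{<r}S$-module, and $\rho$ is induced by the action $H\wedge\Phi X\to\Phi X$.
\end{proof}

Inverting the Euler map of $m\,\xi\otimes\lambda$ gives a $\Gamma$-equivariant map $\varepsilon:S^{Km}\to\Phi(S_{-m\xi\otimes\lambda})$. Each functor $(E_+\wedge-)^{h\Gamma}$ is a finite limit and so commutes with $\Phi$. This gives a map $P_\Gamma\Phi\to\Phi P_\Gamma$ preserving the pairings. Multiplication by $\varepsilon$, followed by this map, defines
$$\kappa:\Sigma^{Km}P_\Gamma Y\to\Phi P_\Gamma(Y\wedge S_{-m\xi\otimes\lambda}),$$
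naturally in the $\Gamma$-spectrum $Y$. In particular we have $\kappa:\Sigma^{Km}W_c\to\Phi W_{c,m}$, and likewise for $Z$.

\begin{lemma}\label{class}
Let $[\RP^n]\in\pi_n(W_{n+1})$ be the Pontryagin--Thom class and let $m=n+1$. Then $\partial\kappa[\RP^n]=\pm[M]$. For odd $n$ the same holds in $(Z_{m,m})_{hG}$ for the classes given by the free circle actions.
\end{lemma}

\begin{proof}
The map $\varepsilon$ is the external product of the inverse Euler classes of $V_i=m\,\xi\otimes\lambda_i$. The cofiber sequence $S(V_i)_+\to S^0\to S^{V_i}$ shows that the boundary of the $i$-th factor is, $\Gamma$-equivariantly, the Pontryagin--Thom class of the sphere $S(V_i)$ with its free involution. It remains to note that $S(m\xi)\times\prod S(V_i)=(S^n)^s$.
\end{proof}

Since $[\RP^n]$ has Hurewicz image $p_n$, Lemmas \ref{stable}, \ref{tate} and \ref{class} give:

\begin{corollary}\label{crit}
Let $s\geq e+2$ and $1\leq r<q$. If $\kappa_*p_n$ maps to zero in $H_*(\Phi\tau_{<r}W)$, then $g_s(n)\leq sn-r$.
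\end{corollary}

\section{The main results}\label{mres}

\begin{theorem}\label{main1}
For all $n\geq1$ and $s\geq2$ one has $\tc_s(\RP^n)=g_s(n)$. In other words, $\tc_s(\RP^n)$ is the least $k$ for which there is a $G$-map $(S^n)^s/C\to G^{*(k+1)}$.
\end{theorem}

For $s=2$ such a map amounts to a nonsingular map $\R^{n+1}\times\R^{n+1}\to\R^{k+1}$, and we recover the main theorem of \cite{FTY}.

\begin{theorem}\label{main2}
Let $n+1=q\mu$ with $q=2^e$ and $\mu$ odd.
\begin{itemize}
\item[{\rm(a)}] If $s\geq e+2$, and $q'$ is a divisor of $q$ such that $2^{\phi(q'-1)}$ divides $q'(s\mu-1)$, then
$$\tc_s(\RP^n)\leq sn-q+q/q'.$$
\item[{\rm(b)}] If $s\geq\mu$, or more generally if $\zcl_s(\RP^n)=sn-q+1$, then
$$\tc_s(\RP^n)\geq sn-d_q(s(n+1)).$$
\item[{\rm(c)}] If $n=2^e-1$ and $s\geq e+2$, then equality holds in {\rm(b)}.
\end{itemize}
\end{theorem}

One may always take $q'=\min\{q,8\}$ in (a). Together with the case $q'=q$ and Lemma \ref{fields}, this gives:

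\begin{corollary}\label{sharp}
For $s\geq\max\{e+2,\mu\}$ one has
$$sn-q+1\leq\tc_s(\RP^n)\leq sn-\lfloor7q/8\rfloor.$$
The left inequality is an equality if and only if $s(n+1)\equiv q\pmod{2^{\phi(q-1)}}$.
\end{corollary}

In this range of $s$ we obtain the following values.
$$\begin{array}{l|l}
n&\tc_s(\RP^n)\\ \hline
0\bmod2&sn\\
1\bmod4&sn-1\\
3\bmod8&sn-3\\
7\bmod16&sn-7\\
15\bmod32&sn-15\ \text{ if }s\mu\equiv1\bmod8,\quad sn-14\ \text{ otherwise}
\end{array}$$
The first two rows are those of \cite{GGL,CCGHV}. The third can also be obtained from Lemma \ref{join}, since $f$ factors through the quotient of $M$ by the unit quaternions; compare \cite{Dau}.

\begin{corollary}\label{min}
For any $s\geq2$, the equality $\tc_s(\RP^n)=(s-1)n$ holds if and only if $n+1$ is a power of two and $2^{\phi(n)}$ divides $(s-1)(n+1)$.
\end{corollary}

For $s=2$ this is the list $n=1,3,7$. For $n=15$ the condition is $s\equiv1\pmod8$, and for $n=31$ it is $s\equiv1\pmod{1024}$.

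\begin{corollary}
The sequence $\tc_s(\RP^n)$ is eventually linear in $s$ if and only if $n\not\equiv15\pmod{16}$.
\end{corollary}

Indeed, $sn-\tc_s(\RP^n)$ is bounded, and by Corollary \ref{sharp} it is eventually constant exactly when $q\leq8$.

The theorems rest on three propositions, which are proved in the next two sections.

\begin{prop}\label{upper}
Under the hypotheses of Theorem \ref{main2}{\rm(a)} one has $g_s(n)\leq sn-q+q/q'$. Under those of {\rm(c)} one has $g_s(n)\leq sn-d_q(sq)$.
\end{prop}

\begin{prop}\label{lower}
If $\zcl_s(\RP^n)=sn-q+1$ then $g_s(n)\geq sn-d_q(s(n+1))$.
\end{prop}

\begin{prop}\label{border}
If $n+1=q\geq16$ and $2^{\phi(n)}\mid Kq$, then $\tc_s(\RP^n)\leq Kn$.
\end{prop}

{\it The proof} of Theorem \ref{main1} goes as follows. By Lemmas \ref{coh} and \ref{join} and by (\ref{hopf}), only the case $g_s(n)=Kn$ needs attention. In that case Lemma \ref{coh} gives $\mu=1$. Then Proposition \ref{lower} and Lemma \ref{fields} give $2^{\phi(n)}\mid Kq$. These two conditions imply $\tc_s(\RP^n)=Kn$, by (\ref{hopf}) or Proposition \ref{border}. The same argument proves Corollary \ref{min}. Theorem \ref{main2} follows from Theorem \ref{main1} and Propositions \ref{upper} and \ref{lower}.

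\section{Proofs of Propositions \ref{upper} and \ref{lower}}

{\bf Proof of Proposition \ref{upper}.}
In Steps 1--3, $q$ is any power of two with $q\geq2$, and $c,m$ are multiples of $q$. Say that $(c,m)$ {\it has type $(q,r)$} if $\kappa_*p_a$ maps to zero in $H_*(\Phi\tau_{<r}W_{c,m})$ whenever $q\mid a+1$. Equivalently, these classes lift to $H_*(\Phi\tau_{\geq r}W_{c,m})$.

\medskip
{\it Step 1: if $(c,m)$ has type $(q,r)$, then $(2c,2m)$ has type $(2q,2r)$.}

We use the Kudo--Araki operation, much as in the cup-one constructions of \cite{BJM}. Let $DX=S^1_+\wedge_{\Z_2}(X\wedge X)$ be the mapping torus of the interchange of factors. A class $x\in H_a(X)$ has a natural square $Qx=e_1\otimes x\otimes x\in H_{2a+1}(DX)$. If $X$ is $r$-connective then $DX$ is $2r$-connective.

Let $V$ be a complex representation. The interchange on $V\oplus V$ is joined to the identity by the equivariant isometries which fix the diagonal and multiply the antidiagonal by $\exp(\pi i\alpha)$, $0\leq\alpha\leq1$. For virtual complex $A$ this gives equivariant maps $DS_A\to S_{2A}$ commuting with Euler maps. The pairings on $P_\Gamma$ then give $G$-maps
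$$DZ_{c,m}\to Z_{2c,2m},\qquad DW_{c,m}\to W_{2c,2m}.$$
They commute with the transfer. They also commute with $\kappa$, by means of $D\Phi\to\Phi D$. We keep the letter $Q$ for the induced operations.

We claim that $Qp_a=p_{2a+1}$ for odd $a$. By the Thom isomorphism we may ignore the twisting. Then $Qp_a$ is the fundamental class of the mapping torus of the interchange on $(S^a\times S^a)/C$. The formula
$$(u,v,\alpha)\mapsto\tfrac12\bigl(u+v,\ \exp(\pi i\alpha)(u-v)\bigr)$$
maps this manifold to $\RP^{2a+1}$, compatibly with the double coverings. A generic point $(u',v')$ has exactly one preimage, because ${\rm Re}\langle u',\exp(-\pi i\alpha)v'\rangle=0$ for exactly one $\alpha\in[0,1)$. This proves the claim. Therefore
\begin{equation}\label{double}
\kappa_*p_{2a+1}=Q\kappa_*p_a.
\end{equation}
Since $D\tau_{\geq r}W_{c,m}\to W_{2c,2m}$ factors through $\tau_{\geq2r}W_{2c,2m}$, Step 1 follows.

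\medskip
{\it Step 2: if $c+Km=q$ and $q\mid a+1$, then $\kappa_*p_a$ maps to zero in $H_*(\Phi\tau_{<q-1}Z_{c,m})$. In particular $(c,m)$ has type $(q,q-1)$.}

For any even integers $c,m$ put $A=-c\xi-m\,\xi\otimes\lambda$ and $j=c+Km$. The circle acts freely on the unit spheres of the summands of $A$. So Euler maps give a $G$-equivalence $(S_A)^{t\T}\simeq(S^j)^{t\T}$. Let $R_{c,m}$ be the homotopy pullback of
$$(S_A)^{h\T}\to(S_A)^{t\T}\leftarrow S^j.$$
There is a fiber sequence of $G$-spectra
\begin{equation}\label{R}
Z_{c,m}\to R_{c,m}\to S^j,
\end{equation}
and hence $\tau_{<j-1}Z_{c,m}\simeq\tau_{<j-1}R_{c,m}$. The maps defining the pullback commute with the maps of Step 1. We therefore obtain $DR_{c,m}\to R_{2c,2m}$, compatible with $DZ_{c,m}\to Z_{2c,2m}$.

Suppose $j=2$. As in Lemma \ref{class}, the boundary map of (\ref{R}) sends the generator of $\pi_2(S^2)$ to the class of a single free orbit. This class generates $\pi_1(Z_2)=\Z$. Hence $R_{c,m}$ is $2$-connective.

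Now let $c+Km=q$. Start from the $2$-connective spectrum $R_{2c/q,2m/q}$ and apply (\ref{double}) repeatedly. We find that the image of $\kappa_*p_a$ in $H_*(\Phi R_{c,m})$ lifts to $H_*(\Phi\tau_{\geq q}R_{c,m})$. So it vanishes in $H_*(\Phi\tau_{<q-1}R_{c,m})=H_*(\Phi\tau_{<q-1}Z_{c,m})$.

\medskip
{\it Step 3: if $c+Km\equiv q\pmod{2^{\phi(q-1)}}$, then $(c,m)$ has type $(q,q-1)$.}

Put $\omega=c+Km-q$. The bundle $-\omega(\xi-1)$ is stably trivial on $\RP^{q-1}$. So over $\RP^\infty$ it lifts to the $(q-1)$-connected cover $BO\langle q\rangle$. The Thom map is a $C$-map $\theta:S_{-\omega\xi}\to\MO$, with trivial action on the target. It induces maps
$$\theta:W_c\to\MO\wedge W_{c-\omega},\qquad\theta:W_{c,m}\to\MO\wedge W_{c-\omega,m}$$
which commute with $\kappa$. The unit of $\MO$ has $q$-connective cofiber, so $\theta$ is an equivalence on $\tau_{<q-1}$. Therefore the truncation map of $W_{c,m}$ factors as
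$$W_{c,m}\stackrel{\theta}{\longrightarrow}\MO\wedge\tau_{<q-1}W_{c-\omega,m}\to\tau_{<q-1}W_{c,m}.$$

We have $\theta_*p_a=\sum_ib_i\otimes p_{a-i}$, where $b_i\in H_i(\MO)$ is the image of $p_i$ under the Thom map. By Stong \cite{St}, $H^*(BO\langle q\rangle)$ is generated, as an algebra over the Steenrod algebra, by its fundamental class of degree $q$ and by the Stiefel--Whitney classes. Since $q\mid\omega$, all of these restrict into $\Z_2[t^q]$, which is closed under Steenrod operations. Thus $b_i=0$ unless $q\mid i$. If $q\mid a+1$, Step 2 for the pair $(c-\omega,m)$ now kills every term of the sum.

\medskip
{\it Step 4: the first inequality.}

We return to $n+1=q\mu$. The case $q'=1$ is trivial. Otherwise $(q'\mu,q'\mu)$ has type $(q',q'-1)$ by Step 3. By Step 1, $(n+1,n+1)$ has type $(q,q-q/q')$. Now apply Corollary \ref{crit}.

\medskip
{\it Step 5: the second inequality.}

Let $n+1=q$ and $E=S(q\xi)=S^n$. Denote by $Z'_{c,m}$ and $W'_{c,m}$ the fiberwise $n$-skeleta, obtained by using only this $E$ in the definition of $P_\Gamma$. They have the same truncations $\tau_{<n}$ as $Z_{c,m}$ and $W_{c,m}$, and $\kappa$ is defined on them.

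Put $N(A)={\rm Map}(E_+,S_A)^{h\T}$ and $N=N(Kq\xi-q\,\xi\otimes\lambda)$. Atiyah duality on $E$ gives $Z'_{q-Kq,q}\simeq\Sigma^nN$. Under it $\kappa_*p_n$ becomes $\varepsilon U\in H_*(\Phi N)$, where $U\in H_0(N(Kq\xi))$ is the Thom class. By Step 2, $\varepsilon U$ lifts to a class
$$\ell\in H_*(\Phi\tau_{\geq0}N).$$

There are compatible evaluation pairings $N\wedge Z'_{sq}\to Z_{q,q}$ and $N\wedge W'_{sq}\to W$. Multiplication by $U$ is the Thom isomorphism, so
\begin{equation}\label{ell}
\ell\cdot p_n=\kappa_*p_n\quad\text{in } H_*(\Phi Z_{q,q}).
\end{equation}
Let $r=d_q(sq)$. Then $p_n$ lifts to $H_n(\tau_{\geq r}W'_{sq})$, and the pairing sends $\tau_{\geq0}N\wedge\tau_{\geq r}W'_{sq}$ into $\tau_{\geq r}W$. So $\kappa_*p_n$ lifts to $H_*(\Phi\tau_{\geq r}W)$, and Corollary \ref{crit} applies. \proofend

\noindent{\bf Proof of Proposition \ref{lower}.}
Put $r=sn-g_s(n)$ and $c=s(n+1)$. Then $r\leq q-1$. We may assume $r\geq1$, so that $n+1$ is even.

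Choose $w\in H^{sn-q+1}(BG)$ with $f^*w\neq0$. The class $w\cap[M]\in H_{q-1}(W_{hG})$ is nonzero by Poincar\'e duality. By Lemma \ref{coh} it is the class $p_{q-1}$ of the fiber $W_c$. By Lemma \ref{stable} it dies in $H_{q-1}(Y_{hG})$, where $Y=\tau_{<r}W$. It therefore suffices to show that the inclusion of the fiber $\tau_{<r}W_c\to Y_{hG}$ is injective on $H_{q-1}$.

Let $B=BG^{(q-1)}$, and let $Y_B$ be the part of $Y_{hG}$ over $B$. The map $H_q(W_{hG})\to H_q(Y_{hG},Y_B)=H_q(BG,B)$ is onto. Hence $H_{q-1}(Y_B)$ injects into $H_{q-1}(Y_{hG})$.

Consider $R=R_{K(n+1),-(n+1)}$. Here $j=0$, so (\ref{R}) shows that $R$ is $0$-connective and that $\pi_0R=\Z$ is generated by the unit. We try to lift the constant section $1$ of $H\wedge S$ to a section of $H\wedge R$ over $B$. By the Thom isomorphism, the obstruction is the part of the Euler class $\prod_i(1+y_i/t)^{n+1}$ which involves negative powers of $t$. It vanishes because $y_i^q=0$ on $B$.

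Evaluation gives a $G$-map $R\wedge W\to W_c$, and hence a $G$-map $R\wedge Y\to\tau_{<r}W_c$, where $G$ acts trivially on the targets. Multiplication by the lifted section now defines a map $H\wedge Y_B\to H\wedge\tau_{<r}W_c$. It is the identity on the fiber, which proves the required injectivity. \proofend

\section{Motion planners with the least number of rules}

Here we prove Proposition \ref{border}. Put $k=Kn$. The hypothesis gives $K\geq2^{q/2-1-e}\geq e+1$. So by Proposition \ref{upper} there are deformations $\sigma:M\to BG^{(k)}$ of $f$. Lemma \ref{join} misses this case by one dimension, and $\sigma$ has to be chosen with care.

Let $u_j\in H^n(M;\Z)$ be the orientation class of the $j$-th factor. Define integral cellular $k$-cycles of $BG$ by
$$z_j=\sigma_*(u_j\cap[M])\in H_k(BG^{(k)};\Z),\qquad j=1,\dots,s.$$
Modulo $2$, the cycle $z_s$ is $p_n^{\times K}=p_n\times\dots\times p_n$.

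\begin{lemma}\label{mod4}
If $z_1\equiv\dots\equiv z_s\pmod4$, then $\tc_s(\RP^n)\leq k$.
\end{lemma}

\begin{proof}
We first make the cycles equal. Let $b\in\pi_k(EG^{(k)})=H_k(EG^{(k)};\Z)$. Compose $b$ with the map $(S^n)^s\to S^k$ which omits the $j$-th factor and collapses to the top cell. Transfer the result along $(S^n)^s\to M$ and add it to the stable section defined by $\sigma$. As in Lemma \ref{stable}, the sum comes from a new deformation of $f$.

On $(S^n)^s$ the transfer is the sum of the translates by $C\times G$, and this group acts trivially on the integral homology of $(S^n)^s$. So $z_j$ changes by $\pm2$ times the image of $b$, and the other cycles do not change. The image of $b$ is an arbitrary boundary in $BG$. Since $2H_k(BG;\Z)=0$, we can change $z_j$ by four times any cycle. We may thus assume $z_1=\dots=z_s$.

The map $\sigma$ gives a section of the bundle with fiber $J=G^{*(k+1)}$. The only obstruction to lifting it to the bundle with fiber $F^{*(k+1)}$ lies in $H^{sn}(M;\Pi)$. Here $\Pi$ is the sum of $k+1$ copies of $\tilde H_0(G;\Z)^{\otimes k}\otimes H_{n-1}(F;\Z)$. It is a free $\Z[G]$-module, and $C$ acts trivially on it because $n$ is odd. So $H^{sn}(M;\Pi)=\Pi_G$ is torsion free, and the obstruction may be tested rationally on $(S^n)^s$.

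There it is pulled back from the first Postnikov invariant, a class of degree $sn=n+k$ on $(S^n)^s\times J$. This class vanishes over the simplex $1*\dots*1\subset J$, because $\tc_s(S^n)\leq s\leq k$. It also vanishes over the diagonal $S^n\subset(S^n)^s$, where the fiberwise map $F\to G$ has a section. Hence it is a combination of products $(u_i-u_s)\times w$ with $w$ of degree $k$. The obstruction is then a combination of the numbers obtained by evaluating these classes $w$ on the transfers of the cycles $z_i-z_s=0$.
\end{proof}

The map $f$ factors through $M/\T$. Let $\Theta$ be the mapping cylinder of $M\to M/\T$; it is a disc bundle with boundary $M$. A deformation $\sigma$ gives a map $(\Theta,M)\to(BG,BG^{(k)})$. Denote the image of the fundamental class by
$$\chi\in H_{sn+1}(BG,BG^{(k)};\Z)=H_{sn+1}(BG;\Z).$$

\begin{lemma}\label{stokes}
$z_i-z_s\equiv2\,(y_i^q\cap\chi)\pmod4$ for $i\leq K$.
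\end{lemma}

\begin{proof}
Consider the quotient by $\T$ of the product of the $i$-th and $s$-th factors of $M$. It is an $\RP^n$-bundle over $\CP^{q/2-1}$ with cohomology $\Z_2[v,y_i]/(v^{q/2},y_i^q)$, where $\deg v=2$. Its $Sq^1$-homology and its rational cohomology both have rank $q$. Hence $y_i^n$ lifts to an integral class $u$.

Modulo torsion, the pullback of $u$ to $M$ is $au_i+a'u_s$ with $a$ odd. The diagonal $\RP^n$ maps into $\CP^{q/2-1}$, where $u$ vanishes. So $a'=-a$.

Let $w$ be any integral cellular $k$-cochain on $BG$. Then $\delta w=2w'$, where $w'$ is a cocycle of $(BG,BG^{(k)})$ reducing to $Sq^1w$. By Stokes' formula
$$a\langle w,z_i-z_s\rangle=\pm\langle\sigma^*w\cdot u,[M]\rangle=\pm2\langle w'\cdot u,[\Theta,M]\rangle.$$
Modulo $2$ the last pairing is $\langle Sq^1w\cdot y_i^n,\chi\rangle$. This equals $\langle w\,y_i^q,\chi\rangle$, because $\chi$ is integral and $Sq^1y_i^n=y_i^q$.
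\end{proof}

\begin{lemma}\label{choice}
The deformation $\sigma$ can be chosen so that each $y_i^q\cap\chi$ is $0$ or $p_n^{\times K}$.
\end{lemma}

\begin{proof}
We use the notation of Step 5 above. Put $X=\tau_{<n}\tau_{\geq1}W$. Let $\beta$ denote the boundary maps of the fiber sequences
$$X\to\tau_{<n}W\to H\Z,\qquad\tau_{\geq1}W'_{sq}\to W'_{sq}\to H\Z.$$
The circle action lifts $[M]$ to $(Z_{q,q})_{hG}$. Since $Z_{q,q}$ is $1$-connective, this gives a class $[M]'\in\pi_{sn}(X_{hG})$. The corresponding null-homotopy of $[M]$ in $(H\Z)_{hG}$ is the one given by $\Theta$. Indeed, $Z_{q,q}\to H\Z$ has only one null-homotopy, and filling in the orbits provides one.

Thus $\chi$ is the difference of the null-homotopies in $(H\Z)_{/k}$ given by $[M]'$ and by $\sigma$. By the last statement of Lemma \ref{stable}, every $\chi\in H_{sn+1}(BG;\Z)$ with $\beta\chi=[M]'$ arises from some $\sigma$. Signs do not matter, since $2\chi=0$. We now construct a suitable solution.

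The class $p_n$ has two lifts to $H_n(\tau_{\geq1}W'_{sq})$. One of them, $p'$, comes from $Z'_{sq}$. The other, $p''$, is spherical and exists by Lemma \ref{fields}. Write $p'-p''=\beta x$ with $x\in H_q(H\Z)\subset H_q(H)$.

Both lifts are annihilated by the dual Steenrod operations of positive degree; for $p'$ this holds because $H_*(Z'_{sq})$ injects into $H_*(W'_{sq})$. The map $\beta$ is injective in positive degrees, because the Steenrod squares kill the Thom class of $W'_{sq}$. Hence $x$ vanishes on the decomposable elements of the Steenrod algebra. So $x=0$ or $x=\zeta^q$, where $\zeta$ generates $H_1(H)$.

The product $\ell\cdot p''$ lifts to $H_*(\Phi\tau_{\geq n}W)$. By (\ref{ell}), the Hurewicz image of $\kappa[\RP^n]$ in $H_*(\Phi X)$ is therefore $\beta(\ell\cdot x)$. The retraction $\rho$ of Lemma \ref{tate}, taken for $r=n$, commutes with $\beta$, which is a map of $\tau_{<n}S$-modules. By Lemma \ref{class} the class $\chi=\partial\rho(\ell\cdot x)$ satisfies $\beta\chi=[M]'$.

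The ring $\pi_*(\Phi H)$ consists of homogeneous iterated Laurent series in the $y_i$, and $\rho$ is multiplicative on $H_*(\Phi H)$. The class $\ell$ acts on the bottom cell through the restriction of $\varepsilon U$ to a single orbit, which is $\prod y_i^{-q}$. Hence $\rho(\ell\cdot x)$ reduces modulo $2$ to a $q$-th power, that is, to a series in the $y_i^q$.

The map $\partial$ sends $\prod y_i^{-b_i-1}$ to $p_{b_1}\times\dots\times p_{b_K}$, and to zero if some $b_i<0$. So each term of $\chi$ modulo $2$ has $q\mid b_i+1$ for all $i$, and $\sum(b_i+1)=(K+1)q$. In such a term one $b_i$ equals $n+q$ and the others equal $n$. The lemma follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{border}.}
Choose $\sigma$ as in Lemma \ref{choice}. By Lemma \ref{stokes}, each $z_i$ is congruent to $\pm z_s$ modulo $4$. Precomposing $\sigma$ with a reflection of the $i$-th factor of $M$ preserves $z_i$ and changes the signs of all the other $z_j$. After suitable reflections Lemma \ref{mod4} applies. \proofend

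\section{Motion planners and the Kervaire invariant}

The following case of Theorem \ref{main2}(c) shows what is involved in continuing the table of section \ref{mres}.

\begin{theorem}
Let $n=2^e-1\geq15$, and let $s$ be a multiple of $2^{\phi(n)-e}$. Then $\tc_s(\RP^n)\geq(s-1)n+1$. Equality holds if and only if $\pi_{n-1}(S)$ contains an element of order two with Kervaire invariant one.
\end{theorem}

\begin{proof}
Here $s\geq e+2$, so $\tc_s(\RP^n)=sn-d_q(0)$. Lemma \ref{fields} gives $d_q(0)\leq n-1$.

Let $L=S^{n-1}\cup_2e^n$ be the Moore spectrum. In an $(n-1)$-connective spectrum, every homology class of degree $n$ is carried by a map from $L$. So $d_q(0)=n-1$ if and only if some stable map $L\to\RP^\infty_+$ hits $p_n$.

In the cone of the transfer $\RP^\infty_+\to S$, the operation $Sq^q$ sends the bottom class to the suspension of $t^n$. By the Kahn--Priddy theorem \cite{KP}, every map $L\to S$ factors through this transfer. Our condition therefore says that some map $L\to S$ is detected by $Sq^q$. This is a well-known equivalent form of the existence of a Kervaire class of order two in degree $q-2$; see \cite{BJM,Co}.
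\end{proof}

Such elements exist in degrees $14$, $30$ and $62$ (see \cite{Xu}), and they do not exist in degrees $254$ and above \cite{HHR}. For these values of $s$, equality therefore holds when $n=15,31,63$ and fails when $n\geq255$. For $\RP^{127}$ it is equivalent to the strong Kervaire invariant problem in dimension $126$.

\end{document}
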